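# A short proof that oriented saturation functions have four orders of magnitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bošković and Keszegh proved that saturation functions of oriented graphs can have each of the orders $1$, $n$, $n\sqrt{\log n}$ and $n\log n$. We give a short, self-contained proof. For the difficult order $n\sqrt{\log n}$, the lower bound comes from counting pairs of vertices, and the upper bound from a charging argument that removes the need to construct a nearly saturated graph. A supplement determines the leading constant for their examples.

## 1. Introduction

An *oriented graph* is a digraph without loops, parallel arcs or opposite arcs. A *triangle* always means a directed triangle $C_3$. Logarithms have base 2, $e(H)$ is the number of arcs of $H$, and $n$ is large.

An oriented graph is *$G$-saturated* if it has no copy of $G$, but adding an arc between any two non-adjacent vertices, in either direction, creates one. Let $\operatorname{sat}(n,G)$ be the least number of arcs in a $G$-saturated graph on $n$ vertices. Any $G$-free graph can be made $G$-saturated by adding arcs greedily. We call the result a *completion*.

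**Theorem 1** (Bošković and Keszegh [1, Theorem 1.10]). *There are oriented graphs whose saturation functions are $O(1)$, $\Theta(n)$, $\Theta(n\sqrt{\log n})$ and $\Theta(n\log n)$.*

The difficulty lies in the third order. Let $Q_s$ have vertices $w,t,x_1,\dots,x_s,\ell$ and arcs
$$w\to t,\qquad t\to x_i\to w\quad(1\le i\le s),\qquad \ell\to t .$$
Thus $Q_s$ consists of $s$ triangles on a common arc, and a pendant arc entering the head of that arc.

**Theorem 2** ([1, Section 3]). *For every fixed $s\ge2$, $\operatorname{sat}(n,Q_s)=\Theta(n\sqrt{\log n})$.*

### Previous work

The order $n\log n$, for $C_3$, goes back to work on oriented graphs of diameter two by Katona and Szemerédi [5] and by Füredi, Horak, Pareek and Zhu [4]. The consequence for saturation was observed by Alon and Fox, as reported in [2].

To my knowledge, [1] contains the only earlier proof of Theorems 1 and 2. From it we take the graphs $Q_s$, the partition of the vertices in the lower bound, the substance of the local observations (A)–(C) below, and the three-layer shape of the construction.

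### What is new

We prove both theorems in full, without quoting any result. The three laborious parts of the original proof are replaced.

1. **Upper bound.** In [1], almost every missing arc is made to create $Q_s$. This requires an exact $(s-1)$-fold assignment, a set of leftover vertices, an $s$-fold separating gadget, and a case analysis of the missing arcs. We use the weaker property that a missing arc closes *one* triangle, and charge it to an existing arc. Any smallest $C_3$-saturated graph can then replace the gadget, and the exact assignment and leftover set disappear.

2. **Lower bound.** In [1], copies of a subgraph are selected, their multiplicities $a_i$ are sorted, and $\sum_{i<j}\min(a_i,a_j)$ is minimised under constraints. One double count replaces this.

3. **The logarithm.** In [1], it comes from a theorem on bipartite coverings of almost complete graphs, applied repeatedly while vertices are deleted. We note that the classical Katona–Szemerédi argument applies directly to the relevant vertex set.

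The proof occupies Sections 2 and 3. Section 4, which is not needed for it, sharpens Theorem 2. This sharpening appears to be new.

**Theorem 3.** *For every fixed $s\ge 2$,*
$$\operatorname{sat}(n,Q_s)=(1+o(1))\,n\sqrt{\tfrac{2s}{s-1}\log n}.$$

## 2. The orders $1$, $n$ and $n\log n$

The arguments in this section are standard.

**Bounded.** Let $G$ be two disjoint arcs. A triangle together with $n-3$ isolated vertices is $G$-saturated.

**Linear.** Let $G$ be two arcs with a common head. A $G$-free graph has in-degrees at most 1, so it has at most $n$ arcs. A $G$-saturated graph has at most one isolated vertex, so it has at least $(n-1)/2$ arcs.

The next lemma is the bound of Katona and Szemerédi [5], stated for a subset of the vertices.

**Lemma 4.** *Let $U$ be a set of $N\ge1$ vertices in an oriented graph with $m$ arcs. Suppose that any two vertices of $U$ are joined, in at least one direction, by a directed path of length at most 2. The middle vertex may lie outside $U$. Then $m\ge \frac N2\log\frac N2$.*

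*Proof.* Colour all vertices red or blue, independently and uniformly. Call $u$ *happy* if $u$ and its in-neighbours are red and its out-neighbours are blue. If $u$ is happy and $u\to v$ or $u\to z\to v$, then $v$ is not happy. So $U$ contains at most one happy vertex. Writing $d(u)$ for the total degree, expectation and convexity give
$$1\ge\sum_{u\in U}2^{-d(u)-1}\ge N\,2^{-2m/N-1}.\qquad\square$$

**Lemma 5.** $\operatorname{sat}(n,C_3)=\Theta(n\log n)$.

*Proof.* In a $C_3$-saturated graph, non-adjacent vertices are joined by a directed path of length 2 in each direction. Lemma 4 gives the lower bound.

For the upper bound, let $k=\lceil\log n\rceil$. Take $2k$ vertices $c_{i,0},c_{i,1}$ $(1\le i\le k)$, and name the other vertices by distinct strings $a\in\{0,1\}^k$. For each such $a$ and each $i$, add the arcs $c_{i,1-a_i}\to a\to c_{i,a_i}$. This graph is bipartite, so it has no triangle. If $a_i\ne a'_i$, then $a\to c_{i,a_i}\to a'$. Hence a completion has no arc between two strings, and so has at most $2kn$ arcs. $\square$

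## 3. The order $n\sqrt{\log n}$

Fix $s\ge2$. Call a vertex $t$ of an oriented graph a *top* if some arc $w\to t$ lies in at least $s$ triangles. A second in-neighbour of $t$ cannot lie on these triangles, since there are no opposite arcs. Therefore:

$$\text{An oriented graph is $Q_s$-free if and only if every top has in-degree 1.}\tag{$*$}$$

### Lower bound

Let $H$ be $Q_s$-saturated, with $n$ vertices and $m$ arcs. Let $T$ be its set of tops, let $U$ be the set of other vertices, and put $N=|U|$.

By $(*)$, each top $t$ has a unique in-neighbour, its *parent* $p(t)$. We call $t$ a *child* of $p(t)$. A parent has in-degree at least $s\ge2$, so it lies in $U$. In particular, $T$ is independent and $N\ge 1$.

**(A)** *If $u\in U$ and $v\neq u$ is not adjacent to $u$, then $H$ has a path $u\to z\to v$.*

Adding $v\to u$ creates a copy of $Q_s$. The new arc is not its pendant arc, since $u$ is not a top of $H$. So the new arc lies in a triangle.

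**(B)** *Each $w\in U$ has at most $\frac{s-1}{s}N\le N$ children.*

Count the triangles $w\to t\to x\to w$ with $t\in T$, and hence $x\in U$. Each child $t$ is in at least $s$ of them. Each $x$ is in at most $s-1$, since $w$ is not a top.

**(C)** *For all $t,t'\in T$, either $t$ is adjacent to $p(t')$ or $t'$ is adjacent to $p(t)$.*

Otherwise (A) gives a path $p(t')\to z\to t$, and necessarily $z=p(t)$. So $p(t')\to p(t)$. By symmetry $p(t)\to p(t')$, a contradiction.

By (C), at least half of the ordered pairs $(t,t')\in T^2$ have $t$ adjacent to $p(t')$. Such a pair is determined by an arc joining $t\in T$ and $w\in U$, together with a child $t'$ of $w$. By (B), there are at most $mN$ such pairs. This gives the first inequality below. The second follows from (A) and Lemma 4.
$$m\ge\frac{(n-N)^2}{2N},\qquad\qquad m\ge\frac N2\log\frac N2. \tag{1}$$
Use the first if $N\le n/\sqrt{\log n}$, and the second otherwise. In both cases $m\ge(\frac12-o(1))\,n\sqrt{\log n}$. $\square$

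### Upper bound

Let $y=\lceil\sqrt{\log n}\,\rceil$ and $g=\lceil n/y\rceil$. Split the $n$ vertices into a set $X$ consisting of $g$ *groups* of size $s$, a set $B$ of size $y$, and the remaining set $T$.

Since $2g\le|T|\le gy$, we can assign distinct pairs $(p(t),S(t))$ to the vertices $t\in T$, where $p(t)\in B$ and $S(t)$ is a group, using every group at least twice. Let $H_0$ consist of:

- a $C_3$-saturated graph on $X$ with as few arcs as possible;
- all arcs from $X$ to $B$;
- the arcs $p(t)\to t$ and $t\to x$, for all $t\in T$ and $x\in S(t)$.

By Lemma 5,
$$e(H_0)=\operatorname{sat}(sg,C_3)+sgy+(s+1)|T|=O(n\sqrt{\log n}).$$

**$H_0$ is $Q_s$-free.** There is no triangle inside $X\cup B$. So the triangles are exactly $p(t)\to t\to x\to p(t)$, with $t\in T$ and $x\in S(t)$. Such a triangle is determined by its arc $t\to x$. It is also determined by its arc $x\to p(t)$, because the assigned pairs are distinct. As $s\ge2$, the tops are exactly the vertices of $T$. They have in-degree 1, so $(*)$ applies.

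**Every completion $H$ of $H_0$ is sparse.** By $(*)$, no new arc enters $T$. Also, no vertex outside $T$ is a top of $H$, since these vertices already have in-degree at least 2.

At most $ny$ new arcs meet $B$. Any other new arc $v\to u$ has $u\in X$ and $v\in X\cup T$. Then $H_0$ contains a path
$$u\to z\to v\qquad\text{with } z\notin T.$$
For $v\in X$ this holds by $C_3$-saturation, and for $v\in T$ we take $z=p(v)$.

Charge the new arc $v\to u$ to the old arc $u\to z$. Different arcs charged to $u\to z$ give different triangles through it. Since $z$ is not a top of $H$, this arc is charged at most $s-1$ times. Thus
$$e(H)\le s\,e(H_0)+ny=O(n\sqrt{\log n}).\qquad\square$$

This completes the proofs of Theorems 1 and 2.

## 4. Supplement: the leading constant

We prove Theorem 3 by refining the two halves of Section 3, keeping their notation. Put $\lambda=s/(s-1)$.

### Lower bound

Let $H$ be $Q_s$-saturated with $m=\operatorname{sat}(n,Q_s)=O(n\sqrt{\log n})$ arcs. By (1), $N=\Theta(n/\sqrt{\log n})$. Using the bound $N/\lambda$ from (B) in the double count shows that at least $(1-o(1))\lambda n^2/(2N)$ arcs join $T$ and $U$.

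We claim that at least $(1-o(1))N\log n$ arcs lie inside $U$. Given this, the AM–GM inequality yields
$$m\ge(1-o(1))\Big(\frac{\lambda n^2}{2N}+N\log n\Big)\ge(1-o(1))\,n\sqrt{2\lambda\log n}.$$

To prove the claim, let $P$ be the set of parents, and fix a child $t_w$ of each $w\in P$. For every $u\in U\setminus\{w\}$, either $t_w\to u$ or, by (A), $u\to w$. Different pairs $(w,u)$ give different arcs. Hence $|P|\le m/(N-1)=o(N)$.

We now colour only the vertices of high degree. Separating off these vertices is a familiar device from the sharp bound for diameter two (see [3, 4]). Let $K=(\log n)^2$, and let $Z$ be the set of vertices of $U$ with degree greater than $K$ in $H$. Then $|Z|\le2m/K=o(N)$, so $U'=U\setminus(P\cup Z)$ has $(1-o(1))N$ vertices.

Colour $Z$ red and blue, independently and uniformly. Call $u\in U'$ happy if its in-neighbours in $Z$ are red and its out-neighbours in $Z$ are blue.

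Suppose that $u$ and $v$ are distinct, happy and non-adjacent. By (A), there is a path $u\to z\to v$. Here $z\notin T$, since $u$ is not a parent, and $z\notin Z$, since $z$ cannot have both colours. So both $u$ and $z$ have degree at most $K$. It follows that every colouring has at most $1+K+K^2$ happy vertices.

Let $d_Z(u)$ be the number of neighbours of $u$ in $Z$. Taking expectations gives $\sum_{u\in U'}2^{-d_Z(u)}\le 1+K+K^2$. By convexity,
$$\sum_{u\in U'}d_Z(u)\ge|U'|\log\frac{|U'|}{1+K+K^2}=(1-o(1))N\log n.$$
The left side counts each arc between $U'$ and $Z$ once, which proves the claim.

### Upper bound

Now take $y=\lceil\sqrt{2\lambda\log n}\,\rceil$ and $g=\lceil n/((s-1)y)\rceil$. Make three changes to $H_0$.

1. Allow each pair $(p(t),S(t))$ to be used up to $s-1$ times. Every group is still used at least twice.
2. Put a transitive tournament on $B$.
3. On $X$, use the following variant of the construction in [4]. Let $k=\lceil\frac12\log n+(s+1)\log\log n\rceil$, and split $X=A\cup C$ with $|C|=2k$. Name the vertices of $A$ by $k$-subsets of $C$, so that $|a\setminus a'|\ge s$ for distinct $a,a'\in A$. For $a\in A$ and $c\in C$, put $a\to c$ if $c\in a$, and $c\to a$ otherwise.

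The sets in the third change can be chosen greedily. There are at least $4^k/(2k+1)$ candidates, and each choice excludes at most $\sum_{i<s}\binom ki^2\le sk^{2s}$ of them. So at least $n$ choices are possible.

There is still no triangle inside $X\cup B$, and each arc with head outside $T$ lies in at most $s-1$ triangles. Thus $H_0$ is $Q_s$-free by $(*)$. It has at most $2k|X|+O(n)=(\frac12+o(1))ny$ arcs.

In a completion, as before, no new arc enters $T$ and no vertex outside $T$ becomes a top. No arc is added inside $A$, since it would lie in $s$ triangles. At most $O(k^2)$ arcs are added inside $C$. Every other new arc has the form $t\to u$, with $t\in T$ and $u\in X\cup B$.

- If $u\to p(t)$, charge the new arc to $u\to p(t)$. Each arc with head in $B$ is charged at most $s-1$ times. So there are at most $(s-1)(|X|y+y^2)=O(n)$ such new arcs.
- Otherwise $u\in B$ and $p(t)\to u$. Each vertex of $B$ has at most $(s-1)g$ children. So there are at most $(s-1)g\binom y2=(\frac12+o(1))ny$ such new arcs.

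The completion therefore has at most $(1+o(1))ny=(1+o(1))\,n\sqrt{2\lambda\log n}$ arcs. $\square$
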